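\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\bO}{{\partial\Omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\LL}{L\log L}
\newcommand{\step}[1]{\smallskip\textbf{\emph{Step #1}.}}
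\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\defect}{def}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Crystallization of screw dislocations]{Crystallization of screw dislocations under large tangential strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ screw dislocations in a planar Lipschitz domain under a tangential boundary strain of circulation $2\pi n$. The known upscaling theorem describes the renormalized energy at order $n^2$. We compute explicitly the next two terms of the minimal energy, of orders $n\log n$ and $n$, and prove that almost minimizers crystallize into a single, locally equispaced row at an explicit distance from the boundary. The strain may change sign and is only required to belong to $L\log L$; the result fails in $L\log^\alpha L$ for $\alpha<1$. For positive analytic strains on simply connected analytic domains we also find the constant term and show that the row has no defects.
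\end{abstract}

\maketitle

\section{Introduction}

A crystal whose boundary is subject to a strain with large circulation must contain many dislocations, and one would like to know which pattern they form. For screw dislocations in antiplane shear the question is two-dimensional \cite{CG}. The dislocations are points of the cross section, and their equilibrium positions minimize the same renormalized energy that governs Ginzburg--Landau vortices \cite{BBH,LMSZ1}.

Let $\Om\subset\R^2$ be a bounded Lipschitz domain, not necessarily simply connected. Given distinct points $a=(a_1,\dots,a_n)$ of $\Om$ and a tangential strain $g\in H^{-1/2}(\bO)$ of total mass $2\pi n$, let $h$ solve $\Delta h=2\pi\sum_i\delta_{a_i}$ in $\Om$ and $\partial_\nu h=g$ on $\bO$. The \emph{renormalized energy} is
\[
W(a;g)\coloneqq\lim_{r\to0}\Big(\frac12\int_{\Om\setminus\bigcup_iB_r(a_i)}|\nabla h|^2+\pi n\log r\Big).
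\]
We take $g=nf_n$, where $\int_\bO f_n=2\pi$ and $f_n\to f$, and we set $\cE_n(a)\coloneqq W(a;nf_n)$. This is the energy $\cE_0$ of \cite{LMSZ}, with the interaction of each pair counted once.

Lucardesi, Morandotti, Scala, and Zucco \cite{LMSZ} proved that, if $f_n\to f$ in $H^{-1/2}(\bO)$, then $\cE_n/n^2$, as a function of the empirical measure $\frac1n\sum_i\delta_{a_i}$, $\Gamma$-converges to a Dirichlet energy $\cF^\infty$. This extends earlier work of Sandier and Soret \cite{SaSo}. For $f\ge0$ it shows that $\min\cE_n=o(n^2)$ and that the dislocations accumulate on $\bO$ with density $f/2\pi$. It does not give the true size of the energy, nor the arrangement of the dislocations at the scale $1/n$ of their mutual distances. We determine both.

For $f\in\LL(\bO)$ with $\int_\bO f=2\pi$, let $\zeta\in H^1(\Om)$ solve the Signorini problem
\begin{equation}\label{sig}
\Delta\zeta=0\ \text{ in }\Om,\qquad \zeta\ge0,\quad m\coloneqq f+\partial_\nu\zeta\ge0,\quad m\zeta=0\ \text{ on }\bO .
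\end{equation}
As we recall in Section~\ref{sec2}, $0\le m\le f^+$, and the minimizer and the minimum of $\cF^\infty$ are
\[
\mu\coloneqq\frac m{2\pi}\,\mathcal H^1|_\bO\qquad\text{and}\qquad \cF(f)\coloneqq\frac12\int_\Om|\nabla\zeta|^2 .
\]
For $\lambda>1$ let
\[
\beta(\lambda)\coloneqq\min_{u>0}\big(\lambda u-\log(2\sinh u)\big)=\tfrac{\lambda+1}2\log\tfrac{\lambda+1}2-\tfrac{\lambda-1}2\log\tfrac{\lambda-1}2 ,
\]
the minimum being attained at $\coth u=\lambda$. On $\{m>0\}$ we define a depth, a spacing, and an energy per dislocation by
\[
d_*\coloneqq\frac1{2m}\log\frac{2f+m}{2f-m},\qquad \ell_*\coloneqq\frac{2\pi}m,\qquad e_*\coloneqq\beta\Big(\frac{2f}m\Big)-\log m .
\]
Since $0\le\beta(\lambda)\le\lambda$, we have $e_*\in L^1(\mu)$. Given a configuration $a$, let $p_i$ be a point of $\bO$ nearest to $a_i$ and let $d_i\coloneqq|a_i-p_i|$. We order the $p_i$ cyclically on each component of $\bO$, breaking ties arbitrarily, and call $\ell_i$ the length of the arc from $p_i$ to its successor.

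\begin{theorem}[Expansion and crystallization]\label{main}
Let $\Om$ be a bounded Lipschitz domain, let $\int_\bO f_n=2\pi$, and let $f_n\to f$ in $\LL(\bO)$. Then
\begin{equation}\label{exp}
\min\cE_n=n^2\cF(f_n)-\pi n\log n+\pi n\int_\bO e_*\de\mu+o(n).
\end{equation}
Moreover, every sequence of configurations with energy $\min\cE_n+o(n)$ satisfies
\begin{equation}\label{cryst}
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\phi(p_i,nd_i,n\ell_i)=\int_\bO\phi\big(x,d_*(x),\ell_*(x)\big)\de\mu(x)
\end{equation}
for all bounded continuous functions $\phi$ on $\bO\times[0,\infty)^2$.
\end{theorem}

\begin{remark}
Configurations with energy $\min\cE_n+O(n)$ have empirical measures converging to $\mu$ (Lemmas~\ref{coer} and~\ref{cells}). Hence \eqref{exp} continues the development by $\Gamma$-convergence begun in \cite{LMSZ}: the functionals $(\cE_n-n^2\cF(f_n))/n+\pi\log n$ $\Gamma$-converge to the functional equal to $\pi\int e_*\de\mu$ at $\mu$ and to $+\infty$ elsewhere.
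\end{remark}

\begin{corollary}\label{pos}
If in addition $f_n\ge0$, then
\[
\min\cE_n=-\pi n\log n+n\Big(\pi\log\frac{3\sqrt3}2-\frac12\int_\bO f\log f\Big)+o(n),
\]
and \eqref{cryst} holds with $d_*=\log3/(2f)$ and $\ell_*=2\pi/f$.
\end{corollary}

Formula \eqref{cryst} allows $o(n)$ misplaced dislocations. For analytic data there are none, and one more term of the energy can be computed.

\begin{theorem}[Absence of defects]\label{ana}
Let $\Om$ be simply connected with analytic boundary, and let $f_n=f$ be positive and real analytic. Let $H$ be the harmonic extension of $\log f$ to $\Om$. Then
\begin{align*}
\min\cE_n={}&-\pi n\log n+n\Big(\pi\log\frac{3\sqrt3}2-\frac12\int_\bO f\log f\Big)\\
&-\frac\pi2\log3-\frac18\int_\Om|\nabla H|^2+O\Big(\frac{\log n}n\Big),
\end{align*}
and minimizers satisfy $\max_i\big(|nd_if(p_i)-\frac12\log3|+|n\ell_if(p_i)-2\pi|\big)\to0$.
\end{theorem}

The only hypothesis of Theorem~\ref{main} that is stronger than those of \cite{LMSZ} is the use of $\LL$ in place of $H^{-1/2}$. It cannot be dropped, and the power of the logarithm is optimal.

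\begin{proposition}[Optimality]\label{sharp}
Let $\Om$ be the unit disk and let $\frac12\le\alpha<1$. There is $f\ge0$ in $L\log^\alpha L(\bO)\subset H^{-1/2}(\bO)$, with $\int_\bO f=2\pi$, such that for $f_n=f$ the sequence $(\min\cE_n+\pi n\log n)/n$ has lower limit $-\infty$ and upper limit $+\infty$.
\end{proposition}

The only case of \eqref{exp} that we know in the literature is the unit disk with $f_n\equiv1$, a problem that goes back to \cite[Section VIII.5]{BBH}. Han and Majumdar \cite[Theorem III.5]{HM} recently solved it for every $n\ge2$: the minimizers are the regular $n$-gons of radius $(\frac{n-1}{3n-1})^{1/2n}$. Their proof combines the Cauchy and Vandermonde determinants with inequalities of Hadamard type. Lemmas~\ref{det} and~\ref{polygon} below follow the same scheme, and add arbitrary reference points, an external field, and a stability estimate.

Splitting off the mean-field energy and smearing the charges are standard in the study of Coulomb and log gases \cite{SaSe,PS}. Unlike in the one-dimensional log gas \cite{SaSe}, our points are not constrained to a curve, and the thickness of the layer is comparable to their spacing. To pass from the disk to rough domains and data, we bound the energy from below by means of a Robin Green function. This kernel is positive, like the Yukawa kernel used in \cite{CLY}, so the energy can be localized by discarding interactions. Lemma~\ref{robin} shows that little is lost in this replacement, uniformly in the number of points. Its proof compares a minimizer with configurations in which one point has been moved, as in an argument of Lieb (see \cite{RS}). The proof of Theorem~\ref{ana} estimates a sum of squares of Lagrange polynomials, in the spirit of Fej\'er \cite{Fe}.

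In Section~\ref{sec2} we split the energy and compare it with the Robin energy. Section~\ref{sec3} contains the inequalities in the disk and the a priori estimates. The results above are proved in Section~\ref{sec4}.

\subsection*{Notation}
We write $\D$, $\T$, $\HH$ for the unit disk, the unit circle, and the upper half-plane, and $d(x)\coloneqq\dist(x,\bO)$. Boundary integrals are taken with respect to length, $|A|$ is the length of $A\subset\bO$, and $\fint$ denotes an average. The constants $c,C>0$ do not depend on $n$. The maximal operator $\cM g(x)\coloneqq\sup_{r>0}r^{-1}\int_{\bO\cap B_r(x)}|g|$ is of weak type $(1,1)$.

The Orlicz space $L\log^\alpha L$ is associated with $t\log^\alpha(e+t)$. A sequence $g_n$ converges in $\LL$ if and only if it converges in $L^1$ and $|g_n|\log(e+|g_n|)$ is equi-integrable. In that case, if $Z_n\ge0$ is bounded in $L^p$ for some $p>0$, then
\begin{equation}\label{ei}
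\lim_{T\to\infty}\sup_n\int_{\{Z_n>T\}}|g_n|\log(e+Z_n)=0,
\end{equation}
as one sees by distinguishing whether or not $(e+Z_n)^{p/2}\le e+|g_n|$.

We fix a smooth vector field $X$ with $X\cdot\nu\le-1$ a.e.\ on $\bO$. For small $t_0$, the map $\Psi(x,t)\coloneqq x+tX(x)$ is bi-Lipschitz from $\bO\times[0,t_0]$ onto a neighborhood of $\bO$ in $\overline\Om$ (see \cite{HMT}).

\section{The renormalized energy}\label{sec2}

If $w\in H^1(\Om)$ is harmonic, expanding the square in the definition of $W$ gives
\begin{equation}\label{shift}
W(a;g+\partial_\nu w)=W(a;g)+\int_\bO gw-2\pi\sum_iw(a_i)+\frac12\int_\Om|\nabla w|^2 .
\end{equation}
We shall apply this to the solution of \eqref{sig}. The following properties are of a classical type \cite{LS,BS}.

\begin{lemma}\label{obst}
Problem \eqref{sig} has a unique solution, and $0\le m\le f^+$. If $\tilde m$ corresponds to another datum $\tilde f$, then $\|m-\tilde m\|_{L^1}\le\|f-\tilde f\|_{L^1}$.
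\end{lemma}
\begin{proof}
The solutions are the minimizers of $I(\zeta)\coloneqq\frac12\int_\Om|\nabla\zeta|^2+\int_\bO f\zeta$ on $\{\zeta\ge0\}$. Since $\int f>0$, the functional is coercive on this set and has a unique minimizer. Take $F\ge f^+$ in $\LL$ and put $\chi_\tau(t)\coloneqq\min\{1,(1-t/\tau)^+\}$. The convex functional $I(\zeta)-\int_\bO F\int_0^\zeta\chi_\tau$ does not increase when $\zeta$ is replaced by $\zeta^+$, and it differs from $I$ by at most $\tau\int F$ on $\{\zeta\ge0\}$. So it has a nonnegative minimizer $\zeta_\tau$ in $H^1(\Om)$, and $\zeta_\tau\rightharpoonup\zeta$ as $\tau\to0$. The function $\zeta_\tau$ is harmonic, and $m_\tau\coloneqq f+\partial_\nu\zeta_\tau=F\chi_\tau(\zeta_\tau)$ converges weakly to $m$. The choice $F=f^+$ gives $0\le m\le f^+$.

Now use $F=\max\{f^+,\tilde f^+\}$ for both data, and test the difference of the equations with $\tanh(k(\zeta_\tau-\tilde\zeta_\tau))$. Since $\chi_\tau$ is nonincreasing, letting $k\to\infty$ gives $\|m_\tau-\tilde m_\tau\|_{L^1}\le\|f-\tilde f\|_{L^1}$. This bound passes to the weak limit.
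\end{proof}

In \cite{LMSZ} one has $\cF^\infty(\mu')=\frac12\int_\Om|\nabla U|^2$, where $\int_\Om\nabla U\cdot\nabla\psi=\int_\bO f\psi-2\pi\int\psi\de\mu'$ for all $\psi$. Therefore $\cF^\infty(\mu')=\cF(f)+\frac12\int_\Om|\nabla(U+\zeta)|^2+2\pi\int\zeta\de\mu'$, which identifies its minimum and minimizer as stated in the introduction.

Let $\zeta_n,m_n$ correspond to $f_n$. By Lemma~\ref{obst}, $m_n\to m$ in $\LL$. By \eqref{shift} with $w=-n\zeta_n$,
\begin{equation}\label{split}
\cE_n(a)=n^2\cF(f_n)+W(a;nm_n)+2\pi n\sum_i\zeta_n(a_i).
\end{equation}

Next, given radii $0<r_i\le d_i/2$, let $\sigma$ be the sum of the uniform probability measures on the circles $\partial B_{r_i}(a_i)$. The function $h^\sigma\coloneqq h+\sum_i\log^+(r_i/|\cdot-a_i|)$ belongs to $H^1(\Om)$ and satisfies
\begin{gather}
\int_\Om\nabla h^\sigma\cdot\nabla\psi=\int_\bO g\psi-2\pi\int\psi\de\sigma\qquad\text{for all }\psi\in H^1(\Om),\label{weak}\\
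\frac1\pi W(a;g)\ge\frac1{2\pi}\int_\Om|\nabla h^\sigma|^2+\sum_i\log r_i ,\label{smear}
\end{gather}
with equality if the disks are disjoint. Indeed, averaging over the circles does not change the harmonic terms in the energy. It does not increase the terms $-\log|a_i-a_j|$, and it preserves them for disjoint disks.

For a bounded function $b\ge0$ on $\bO$, $b\not\equiv0$, let $G$ be the \emph{Robin Green function}:
\[
-\Delta G(\cdot,y)=2\pi\delta_y\ \text{ in }\Om,\qquad\partial_\nu G(\cdot,y)+bG(\cdot,y)=0\ \text{ on }\bO.
\]
It is symmetric, and positive off the diagonal. For this and all similar kernels we use the conventions
\[
G(y,y)\coloneqq\lim_{x\to y}\big(G(x,y)+\log|x-y|\big),\qquad G[a]\coloneqq\sum_{i,j}G(a_i,a_j).
\]
As in \eqref{smear}, and again with equality for disjoint disks,
\begin{equation}\label{dual}
G[a]-\sum_i\log r_i\ge\iint G\de\sigma\de\sigma=\max_{\psi}\Big\{2\int\psi\de\sigma-\frac1{2\pi}\int_\Om|\nabla\psi|^2-\frac1{2\pi}\int_\bO b\psi^2\Big\}.
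\end{equation}

\begin{lemma}\label{compare}
\emph{(i)} If $g\ge0$ is bounded and $b=\e g$ with $\e>0$, then $\frac1\pi W(a;g)\ge G[a]-n/\e$.

\emph{(ii)} There are $c_0\in(0,1)$ and $C$, depending only on $\Om$, with the following property. If $x\in\Om$, $0<\rho\le1$, and $b\le4\pi/\rho$ on $\bO\cap B_\rho(x)$, then
\[
G(x,x)\ge\log\rho+c_0\log^+(\rho/d(x))-C.
\]
\end{lemma}
\begin{proof}
(i) Take disjoint disks and let $v\coloneqq\int G(\cdot,y)\de\sigma(y)$ be the maximizer in \eqref{dual}. Then $\int bv=2\pi n$, so $\int bv^2\ge2\pi n/\e$ by the Cauchy--Schwarz inequality. By \eqref{weak},
\begin{align*}
\frac1{2\pi}\int_\Om|\nabla h^\sigma|^2&\ge2\int v\de\sigma-\frac1\pi\int_\bO gv-\frac1{2\pi}\int_\Om|\nabla v|^2\\
&=\iint G\de\sigma\de\sigma-\frac{2n}\e+\frac1{2\pi}\int_\bO bv^2\ge\iint G\de\sigma\de\sigma-\frac n\e.
\end{align*}

(ii) By the exterior cone condition, there is $c_0$ such that $\Om\cap\partial B_t(x)$ has length at most $2\pi t/(1+c_0)$ for $Cd(x)\le t\le1/C$. For small $r$, test \eqref{dual} with
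\[
\psi(y)\coloneqq\log^+\frac\rho{\max\{|y-x|,r\}}+c_0\log^+\frac\rho{\max\{|y-x|,d(x)\}} .
\]
We have $\int\psi\de\sigma=\log(\rho/r)+c_0\log^+(\rho/d(x))$, and $\frac1{2\pi}\int_\Om|\nabla\psi|^2$ exceeds this number by at most $C$. Finally $\int b\psi^2\le C$, since $|\bO\cap B_t(x)|\le Ct$ for all $t$.
\end{proof}

In $\D$, for $N$ points $z=(z_1,\dots,z_N)$ and $g\equiv N$, one has $h(x)=\sum_i\log|(x-z_i)(1-x\bar z_i)|$. Hence $W(z;N)=\pi E(z)$, where
\[
E(z)\coloneqq-\log\big(D(z)\Pi(z)\big),\qquad D(z)\coloneqq\prod_{i\ne j}|z_i-z_j|,\qquad\Pi(z)\coloneqq\prod_{i,j}(1-z_i\bar z_j).
\]

\section{Auxiliary lemmas}\label{sec3}

\subsection{Inequalities in the disk}
In this subsection all constants are absolute. The case $b=0$ of the first lemma is in \cite{HM}.

\begin{lemma}\label{det}
Let $b\in\D^N$, $P(x)\coloneqq\prod_j(x-b_j)$, and $P^*(x)\coloneqq\prod_j(1-\bar b_jx)$. Then, for all $z\in\D^N$,
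\[
\Pi(z)\,\Pi(b)\le\prod_i\big(|P^*(z_i)|^2-|P(z_i)|^2\big),
\]
with equality at $z=b$. In particular, $\Pi(z)\le\prod_i(1-|z_i|^{2N})$.
\end{lemma}
\begin{proof}
By continuity we may assume that $z$ and $b$ have distinct entries. The matrix $A\coloneqq(1/(1-z_i\bar z_j))$ is positive definite, and $\det A=D(z)/\Pi(z)$ by Cauchy's formula. The kernel
\[
k(x,y)\coloneqq\frac{P^*(x)\overline{P^*(y)}-P(x)\overline{P(y)}}{1-x\bar y}
\]
is a polynomial of degree less than $N$ in each of $x$ and $\bar y$. So $\det(k(z_i,z_j))$ is a constant multiple of $D(z)$, and the choice $z=b$ shows that the constant is $\Pi(b)$.

Let $B$ be the diagonal matrix with entries $P(z_i)/P^*(z_i)$. Since $|P/P^*|<1$ in $\D$, the Pick matrix $A-BAB^*$ is positive semidefinite. Write $A=LL^*$ with $L$ triangular. Then $T\coloneqq L^{-1}BL$ has the same diagonal as $B$, and Hadamard's inequality gives
\[
\frac{\Pi(z)\Pi(b)}{\prod_i|P^*(z_i)|^2}=\frac{\det(A-BAB^*)}{\det A}=\det(I-TT^*)\le\prod_i(1-|B_{ii}|^2).\qedhere
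\]
\end{proof}

Let $N\ge2$ and $q\ge0$, and define $\lambda\ge3/2$ and $y_0>0$ by
\[
\lambda\coloneqq(2q+2N-1)/N=\coth(Ny_0).
\]
Write $|z_i|=e^{-y_i}$. For $0<\delta<1$, let $\defect_\delta(z)$ be the least number of points that must be deleted so that the remaining ones satisfy $|y_i/y_0-1|\le\delta$ and have mutual angular distances at least $2\pi(1-\delta)/N$. Moving one point changes $\defect_\delta$ by at most $1$.

\begin{lemma}\label{polygon}
There is $c_1\in(0,\frac12)$ such that
\[
E(z)+2q\sum_iy_i\ge N\big(\beta(\lambda)-\log N\big)+c_1\delta^2\defect_\delta(z).
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Gram matrix of the normalized rows of the Vandermonde matrix $((e^{y_0}z_i)^k)_{0\le k<N}$. Then
\[
D(z)=\det\Gamma\,\prod_i\Big(e^{-(N-1)y_0}\sum_{k=0}^{N-1}e^{-2k(y_i-y_0)}\Big).
\]
By Lemma~\ref{det}, the left-hand side in the statement is at least $\sum_i\varphi(y_i)-\log\det\Gamma$, where
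\[
\varphi(y)\coloneqq\lambda Ny-\log(2\sinh Ny)-\log\frac{\sinh Nt}{\sinh t},\qquad t\coloneqq y-y_0 .
\]
Note that $\varphi(y_0)=\beta(\lambda)-\log N$.

Put $\tau\coloneqq\tanh Nt\in(-1/\lambda,1)$. The first two terms of $\varphi$ have derivative $N(\lambda^2-1)\tau/(1+\lambda\tau)$. The quotient $\sinh Nt/\sinh t$ is a sum of functions $\cosh jt$ with $|j|\le N-1$. So its logarithmic derivative has modulus at most $(N-1)|\tau|\le N(\lambda-1)|\tau|$. Therefore
\[
\varphi'(y)\operatorname{sign}t\ge N(\lambda-1)|\tau|\,\frac{\lambda(1-\tau)}{1+\lambda\tau}\ge0 .
\]
If $|t|\le y_0$, then $|\tau|\le1/\lambda\le2/3$, and the middle expression is at least $c(\lambda N)^2|t|\ge c|t|/y_0^2$. Hence
\begin{equation}\label{phi}
\varphi(y)\ge\varphi(y_0)+c\min\{1,|y/y_0-1|^2\}\qquad\text{for all }y>0.
\end{equation}

Among the points with $|y_i/y_0-1|\le\delta$, choose a maximal family of disjoint pairs at angular distance less than $2\pi(1-\delta)/N$. Since $Ny_0\le1$, each such pair has $|\Gamma_{ij}|\ge c|\sinh Nw|/(N|\sinh w|)$ for some $w$ with $|\Re Nw|\le1$ and $|\Im Nw|\le\pi(1-\delta)$. Thus $|\Gamma_{ij}|\ge c\delta$. By Fischer's inequality, $\det\Gamma$ is at most the product of $1-|\Gamma_{ij}|^2$ over the chosen pairs. So each chosen pair, and each point with $|y_i/y_0-1|>\delta$, adds at least $c\delta^2$ to the lower bound. Deleting all these points leaves an admissible set in the definition of $\defect_\delta$.
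\end{proof}

For $K\ge0$ we set
\[
g_K(x,y)\coloneqq\log\Big|\frac{1-x\bar y}{x-y}\Big|+2\sum_{k\ge1}\frac{\Re(x\bar y)^k}{k+K},\qquad E_K(z)\coloneqq g_K[z]+2q\sum_iy_i .
\]
For $K>0$, the kernel $g_K+1/K$ is the Robin Green function of $\D$ with $b\equiv K$. For $K=0$ we recover the energy of Lemma~\ref{polygon}. The identity $\sum_k u^k/(k+K)=\int_0^1t^Ku/(1-tu)\de t$ shows that $g_K\ge-2$ off the diagonal.

\begin{lemma}\label{robin}
Let $M\coloneqq N+q$ and $0<K\le N$. Then
\[
E_K(z)\ge N\big(\beta(\lambda)-\log N\big)+c_1\delta^2\defect_\delta(z)-CK\log^2(eM/K).
\]
\end{lemma}
\begin{proof}
The one-body part of $E_K$ is the radial function
\[
V(x)\coloneqq g_K(x,x)-2q\log|x|=-\log(1-|x|^2)-2\sum_{k\ge1}\frac{K|x|^{2k}}{k(k+K)}-2q\log|x| .
\]
Thus $I(K)\coloneqq\inf(E_K-c_1\delta^2\defect_\delta)$ is finite. Let $z$ be any configuration within $\frac12$ of this infimum. Put $v\coloneqq\sum_jg_K(\cdot,z_j)$ and $v_i\coloneqq\sum_{j\ne i}g_K(\cdot,z_j)$, with the value $+\infty$ at the poles. We first bound the oscillation of $v$ on $\T$.

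\step1 Let $\varrho\coloneqq e^{-1/M}$. The function $u\coloneqq v_i+(N-1)/K$ is positive and superharmonic, and it satisfies the Robin condition. Comparing it with a multiple of $1-K\log|x|$ in $\{\varrho<|x|<1\}$, we get $\min_{|x|=\varrho}u\le(1+K/M)\inf_\D u$. Moreover $\inf_\D u\le\fint_\T u\le N/K$. Hence $\min_{|x|=\varrho}v_i\le\inf_\D v_i+1$. Moving $z_i$ to a minimum point of $v_i$ on this circle, we obtain
\begin{equation}\label{move}
2\big(v_i(z_i)-\inf v_i\big)+V(z_i)\le V(\varrho)+3 .
\end{equation}
Between $|x|=\varrho$ and $|x|=1$, the series in $V$ varies by at most $\sum_k\frac{K\min\{1,2k/M\}}{k(k+K)}\le C$, and the last term varies by at most $2$. So \eqref{move} implies $1-|z_i|\ge3\eta$ for all $i$, where $\eta\coloneqq c/M$. Also, by the definition of $g_K$,
\begin{equation}\label{Vrho}
V(\varrho)+\log M\le C+2\sum_{k\ge1}\frac{e^{-2k/M}}{k+K}\le C\log(eM/K).
\end{equation}

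\step2 Let $\tilde v$ be obtained from $v$ by spreading each charge uniformly over the disk $B_\eta(z_j)$. Outside these disks $\tilde v=v$ is harmonic, and $\partial_\nu\tilde v<0$ on $\T$. So $\tilde v$ attains its maximum at a point $x$ of some $\overline B_\eta(z_i)$, and $\tilde v(x)=\fint_{B_\eta(x)}v$. Since $v_i$ is superharmonic and $\inf v\ge\inf v_i-2$,
\[
\max_\T v-\inf v\le4\fint_{B_{2\eta}(z_i)}(v-\inf v)\le4\big(v_i(z_i)-\inf v_i+V(z_i)+\log M+C\big).
\]
By \eqref{move} and \eqref{Vrho}, the oscillation of $v$ on $\T$ is at most $C\log(eM/K)$.

\step3 Let $s_k\coloneqq\sum_jz_j^k$. By Step 2 and Parseval's identity, $\sum_k|s_k|^2/(k+K)^2\le C\log^2(eM/K)$. Put $K'\coloneqq K/2$ if $K>1$ and $K'\coloneqq0$ otherwise. Then $k+K\le2(k+K')$, so
\[
E_{K'}(z)-E_K(z)=2(K-K')\sum_{k\ge1}\frac{|s_k|^2}{(k+K)(k+K')}\le CK\log^2(eM/K).
\]
As $z$ can be taken arbitrarily close to optimal, $I(K')\le I(K)+CK\log^2(eM/K)$. We iterate until the parameter is $0$. The errors sum to at most $CK\log^2(eM/K)$, and Lemma~\ref{polygon} bounds $I(0)$ from below.
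\end{proof}

\subsection{Regularization and a priori estimates}
We return to the setting of Theorem~\ref{main}. For $w$ harmonic in $\Om$ and $x\in\bO$, let $w^*(x)$ be the supremum of $|\nabla w|$ on the nontangential region $\{y\in\Om:|y-x|\le C_\Om d(y)\}$, where $C_\Om$ is a large fixed constant.

\begin{lemma}\label{nt}
There is $p>0$ such that $\|w^*\|_{L^p}\le C\|g\|_{\LL}$ whenever $w\in H^1(\Om)$ is harmonic and $g\coloneqq\partial_\nu w\in\LL$. At a.e.\ boundary point, $w$ converges nontangentially to its trace, and $\nabla w$ has a nontangential limit with normal component $g$.
\end{lemma}
\begin{proof}
We work near one component of $\bO$. After a M\"obius transformation it is the outer one. Let $\Phi$ be a conformal map of $\D$ onto its interior. Since the curve is chord-arc, the following facts hold (see \cite{JK} and \cite[Chapters 6 and 7]{Po}). The map $\Phi$ pulls nontangential regions back into Stolz angles of fixed aperture. It is absolutely continuous on $\T$ and has a nonzero angular derivative a.e. For some $s>0$, the functions $\Phi'$ and $1/\Phi'$ belong to the Hardy spaces of exponents $1+s$ and $s$, respectively.

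In an annulus adjacent to $\T$, the function $w\circ\Phi$ has finite energy and normal derivative $\tilde g\coloneqq(g\circ\Phi)|\Phi'|\in L^1(\T)$. Therefore
\[
w(\Phi(z))=-\frac1\pi\int_\T\log|z-\xi|\,\tilde g(\xi)\,|\mathrm d\xi|+\Big(\fint_\T\tilde g\Big)\log|z|+w_0(z),
\]
where $w_0$ extends harmonically across $\T$ by even reflection, and $|\nabla w_0|\le C\|g\|_{\LL}$ near $\T$. The gradient of the first term is a Cauchy integral of an $L^1$ function. By the Kolmogorov--Smirnov theorem \cite[Chapter VII]{Zy}, it has nontangential limits a.e., and its nontangential maximal function has $L^{1/2}$ quasinorm at most $C\|g\|_{L^1}$. By Fatou's theorem, the radial derivative of $w\circ\Phi$ tends to $\tilde g$ a.e. The assertions on $\nabla w$ now follow from the chain rule and H\"older's inequality. Finally, $w$ has a nontangential limit wherever $w^*<\infty$, and $w(\Psi(x,t))$ tends to the trace as $t\to0$ for a.e.\ $x$.
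\end{proof}

It suffices to prove Theorem~\ref{main} along a subsequence of any given subsequence. By Lemmas~\ref{obst} and~\ref{nt} we may thus assume that
\begin{equation}\label{ae}
m_n\to m,\qquad\cM(m_n-m)\to0,\qquad(\zeta_n-\zeta)^*\to0\qquad\text{a.e.\ on }\bO .
\end{equation}

Let $\Sigma_0,\Sigma_1,\dots$ be the components of $\bO$, numbered so that $\mu(\Sigma_0)>0$. Put $n_l\coloneqq\lfloor\frac n{2\pi}\int_{\Sigma_l}m_n\rfloor$ for $l\ge1$, and $n_0\coloneqq n-\sum_{l\ge1}n_l$. Whenever $n_l>0$, divide $\Sigma_l$ into $n_l$ arcs on which $m_n$ has the same integral. This gives arcs $A_1,\dots,A_n$, with midpoints $x_1,\dots,x_n$, and $\pi\le n\int_{A_k}m_n\le4\pi$ for large $n$. We define
\[
\bar m_n\coloneqq\sum_{k=1}^n\frac{2\pi}{n|A_k|}\mathbf 1_{A_k},\qquad
\cW_n(a)\coloneqq\frac1\pi W(a;n\bar m_n)+n\log n+2n\sum_i\zeta_n(a_i).
\]
At a.e.\ $x\in\bO$ the arclength parametrization has a derivative of length one. The \emph{blow-up at $x$} is then the change of variables $w=n(y-x)$, followed by the rotation taking $-\nu(x)$ to $\ii$. In these variables $\Om$ converges to $\HH$.

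\begin{lemma}\label{reg}
\emph{(i)} For $\mu$-a.e.\ $x$, in the blow-up at $x$, the arcs $A_k$ meeting a given bounded set have length $\ell_*(x)+o(1)$, and $n\zeta_n\to(f-m)(x)\Im w$ locally uniformly in $\HH$.

\emph{(ii)} We have $\bar m_n\to m$ in $\LL$ and $\|n(m_n-\bar m_n)\|_{H^{-1/2}}^2=o(n)$.
\end{lemma}
\begin{proof}
(i) Let $x$ be a Lebesgue point of $m$ at which $m(x)>0$ and \eqref{ae} holds. Then $n\int_{\bO\cap B_{R/n}(x)}|m_n-m(x)|\to0$ for every $R$, and $n\int_{A_k}m_n\to2\pi$ on the component containing $x$. This proves the claim on the arcs. For a.e.\ such $x$ we have $\zeta_n(x)=0$ for large $n$, because $m_n(x)>0$. By Lemma~\ref{nt} and \eqref{ae}, $n\zeta_n$ converges in a cone around the vertical axis to a linear function with vertical derivative $(f-m)(x)$. By Harnack's inequality and unique continuation, the convergence is locally uniform in $\HH$. The limit is nonnegative, so its horizontal derivative vanishes.

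(ii) By (i), $\bar m_n\to m$ a.e.\ on $\{m>0\}$. The total masses agree, so $\bar m_n\to m$ in $L^1$. Since $\bar m_n\le2\fint_{A_k}m_n$ on $A_k$, Jensen's inequality shows that $\bar m_n\log(e+\bar m_n)$ is equi-integrable. This gives convergence in $\LL$.

By construction, $\eta\coloneqq n(m_n-\bar m_n)$ has uniformly bounded integrals over all arcs. Identify a component of $\bO$ with a circle by arclength. There the mean of $\eta$ is bounded, and $\eta$ minus its mean has a uniformly bounded primitive $P$. Let $\tilde\eta$ be the conjugate function of $\eta$. Zygmund's inequality $\|\tilde\eta\|_{L^1}\le C\|\eta\|_{\LL}$ \cite[Chapter VII]{Zy} gives
\[
\sum_{k\ne0}\frac{|\hat\eta_k|^2}{|k|}\le C\Big|\int P\tilde\eta\Big|\le Cn\|m_n-\bar m_n\|_{\LL}=o(n).\qedhere
\]
\end{proof}

To account for the places where the arcs are short, we introduce
\[
\rho_n(x)\coloneqq\min\Big\{\frac1n,\ \min_k\big(|A_k|+|x-x_k|\big)\Big\},\qquad F_n\coloneqq-\log(n\rho_n)\ge0 .
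\]
The function $\rho_n$ is $1$-Lipschitz, and $n\bar m_n\le4\pi/\rho_n$ on $\bO$. If $b=\e n\bar m_n$ with $\e\le1$, Lemma~\ref{compare}(ii) with $\rho=\rho_n(x)/2$ gives
\begin{equation}\label{self}
G(x,x)+\log n\ge-F_n(x)+c_0\log^+\big(\rho_n(x)/d(x)\big)-C .
\end{equation}
We write $h_a$ for the function $h^\sigma$ corresponding to $g=n\bar m_n$ and $r_i=d_i/2$.

\begin{lemma}\label{coer}
For large $n$, uniformly in $a$, we have $\cW_n(a)\ge-Cn$ and
\begin{gather}
\int_\Om|\nabla h_a|^2+\sum_i\log^+\frac1{nd_i}\le C\big(\cW_n(a)^++n\big),\label{apriori}\\
\big|\cE_n(a)-n^2\cF(f_n)+\pi n\log n-\pi\cW_n(a)\big|\le o(1)\big(\cW_n(a)^++n\big).\label{reduce}
\end{gather}
In particular, $\cE_n$ attains its minimum. Along a sequence with $\cW_n\le Cn$, we have $\sum_i(F_n(a_i)-T)^+\le n\,\omega(T)$, where $\omega(T)\to0$ as $T\to\infty$.
\end{lemma}
\begin{proof}
For $T\ge0$ put
\[
\psi\coloneqq(F_n-T)^+=\max_k\log^+\frac{e^{-T}}{n(|A_k|+|\cdot-x_k|)},\qquad\omega_0(T)\coloneqq\sup_n\int_\bO\bar m_n\log^+(e^{-T}\cM\bar m_n).
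\]
By \eqref{ei}, $\omega_0$ is finite and tends to $0$ at infinity. Since $\int_{A_k}\bar m_n=2\pi/n$, we have $\psi\le\log^+(e^{-T}\cM\bar m_n)$ on $\bO$. Also,
\[
\int_{\R^2}|\nabla\psi|^2\le2\pi\sum_k\log^+\frac{e^{-T}}{n|A_k|}\le n\,\omega_0(T).
\]
If $F_n(a_i)>0$, then $\rho_n(a_i)\ge d_i$, so $F_n\ge F_n(a_i)-1$ on $\partial B_{d_i/2}(a_i)$. Testing \eqref{weak} with $\psi$ therefore gives
\begin{equation}\label{Fest}
2\pi\sum_i(F_n(a_i)-T-1)^+\le n\,\omega_0(T)+\|\nabla h_a\|_{L^2}\sqrt{n\,\omega_0(T)} .
\end{equation}

Let $I_1$ and $I_2$ be the two terms on the left of \eqref{apriori}, and let $I_3\coloneqq\sum_iF_n(a_i)$. Then
\[
I_1\le2\pi(\cW_n+I_2+n),\qquad c_0I_2\le\cW_n+2I_3+Cn,\qquad I_3\le Cn+C\sqrt{nI_1}.
\]
The first inequality follows from \eqref{smear}, the second from Lemma~\ref{compare}(i) with $\e=1$ and \eqref{self}, and the third from \eqref{Fest} with $T=0$. Together they give \eqref{apriori} and $\cW_n\ge-Cn$. The last assertion of the lemma then follows from \eqref{Fest}.

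Finally, let $w$ be harmonic with $\partial_\nu w=n(m_n-\bar m_n)$. By \eqref{shift} and \eqref{weak},
\[
W(a;nm_n)-W(a;n\bar m_n)=\int_\Om\nabla h_a\cdot\nabla w+\frac12\int_\Om|\nabla w|^2 .
\]
Since $\int|\nabla w|^2=o(n)$ by Lemma~\ref{reg}, \eqref{reduce} follows from \eqref{split} and \eqref{apriori}.
\end{proof}

Given a large number $Y$, put $L\coloneqq Y^3$. Divide each component of $\bO$ into equal arcs $J$, called \emph{cells}, with $n|J|\to L$. Let $J(x)$ be the cell containing $x$, and set
\[
S_J\coloneqq\{a_i:p_i\in J,\ 1/Y\le nd_i\le2Y\},\qquad u_n(x)\coloneqq\frac{2\pi\,\#S_{J(x)}}{n|J(x)|}.
\]

\begin{lemma}\label{cells}
Along a sequence with $\cW_n\le Cn$, we have $\lim_{Y\to\infty}\limsup_n\|u_n-m\|_{L^1}=0$. In particular, $\frac1n\sum_i\delta_{a_i}$ and $\frac1n\sum_i\delta_{p_i}$ converge weakly-$*$ to $\mu$.
\end{lemma}
\begin{proof}
Let $J'$ be $J$ without two end arcs of length $C'Y/n$, and let $\psi_J\coloneqq(1-n\dist(\cdot,J')/Y)^+$. Choose $C'$ large, depending on $\Om$. Then the $\psi_J$ have disjoint supports, and $\partial B_{d_i/2}(a_i)$ can meet the support of $\psi_J$ only if $nd_i\le2Y$ and $p_i\in J$. Moreover $\sum_J\int|\nabla\psi_J|^2\le Cn/Y$. By \eqref{apriori}, at most $Cn/\log Y$ points have $nd_i<1/Y$. Testing \eqref{weak} with each $\psi_J$ and using \eqref{apriori}, we find
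\[
\sum_J\Big(\int_J\bar m_n-\frac{2\pi}n\#S_J\Big)^+\le\sum_J\int_{J\setminus J'}\bar m_n+\frac C{\sqrt Y}+\frac C{\log Y}.
\]
Since $\sum_J\#S_J\le n$, the corresponding sum of absolute values is at most twice as large. The sets $J\setminus J'$ have total length at most $C/Y^2$, and $\bar m_n\to m$ in $L^1$. The claims follow.
\end{proof}

\section{Proofs of the main results}\label{sec4}

\begin{proposition}[Liminf inequality]\label{lower}
Along any sequence of configurations, $\liminf_n\cW_n/n\ge\int e_*\de\mu$. If $\cW_n/n\to\int e_*\de\mu$, then \eqref{cryst} holds.
\end{proposition}
\begin{proof}
We may assume $\cW_n\le Cn$. We fix, in this order, numbers $\delta,\e\in(0,\frac14)$, a number $T>0$, a compact set $\cK\subset\{m>0\}$, and a large $Y$. We require that Lemma~\ref{reg}(i) hold at every point of $\cK$ and that $f|_\cK$ and $m|_\cK$ be continuous. By Lusin's theorem, $\mu(\cK)$ can be arbitrarily close to $1$. We write $o_Y(1)$ for quantities that tend to $0$ as $Y\to\infty$, uniformly on $\cK$. By Lemma~\ref{cells} there is $\gamma=o_Y(1)$ with $\gamma\ge Y^{-1/4}$ and $\limsup_n\|u_n-m\|_{L^1}\le\gamma^2$.

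Extend $d_*|_\cK$ and $\ell_*|_\cK$ to positive continuous functions $\hat d$ and $\hat\ell$ on $\bO$. Call a subset of $S_J$ \emph{regular} if its points satisfy
\[
|nd_i/\hat d(p_i)-1|\le2\delta,\qquad n|p_i-p_j|\ge(1-2\delta)\hat\ell(p_i)\quad(i\ne j).
\]
Let $R_J$ be the largest cardinality of a regular subset, and put $\theta\coloneqq c_1\delta^2$.

\step1 \emph{Localization.} Let $G$ correspond to $b=\e n\bar m_n$. For a finite set $S\subset\Om$ put
\[
\cG(S)\coloneqq G[S]+\sum_{y\in S}\big(\log n+2n\zeta_n(y)+(F_n(y)-T)^++\Lambda\big),
\]
where $\Lambda\coloneqq T+C$ and $C$ is the constant in \eqref{self}. All the one-body and two-body terms of $\cG$ are nonnegative. Hence $\cG$ is monotone and superadditive. By Lemmas~\ref{compare}(i) and~\ref{coer},
\begin{equation}\label{loc}
\frac1n\cW_n\ge\frac1n\sum_J\cG(S_J)-\Lambda-\frac1\e-\omega(T).
\end{equation}
Fix $x\in\cK$, write $m,f,e_*$ for the values at $x$, and set $N=N(x)\coloneqq\lfloor(1-\gamma)mL/2\pi\rfloor$. We claim that, along any subsequence with $\#S_{J(x)}\ge N$,
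\begin{equation}\label{cell}
\liminf_n\big[\cG(S_{J(x)})-\theta(N-R_{J(x)})^+\big]\ge N\Big[\Lambda+\frac1\e+e_*-C\e\log^2\frac{ef}{\e m}-o_Y(1)\Big],
\end{equation}
with an absolute constant $C$.

\step2 \emph{Blow-up.} Choose $S\subset S_{J(x)}$ with $\#S=N$. Along a further subsequence, in the blow-up at $x$ its points converge to $w_1,\dots,w_N$, with $1/Y\le\Im w_i\le2Y$ and $|\Re(w_i-w_j)|\le L$. Their nearest boundary points converge to $\Re w_i$. By Lemma~\ref{reg}(i), the measure $b\,\mathcal H^1$ converges weakly to $b_0\coloneqq\e m$ times the length measure on $\R$. The corresponding Green function of $\HH$ is
\[
G_\HH(w,w')=\log\Big|\frac{w-\bar w'}{w-w'}\Big|+\int_\R\frac{e^{\ii k\Re(w-w')-|k|\Im(w+w')}}{|k|+b_0}\de k .
\]
Apply \eqref{dual} with radii $r/n$, where $r<1/(2Y)$, and with a fixed compactly supported Lipschitz test function of the variable $w$. Let $n\to\infty$, and call $\sigma$ the limit of the smeared charges. Now take as test functions cutoffs of $\int G_\HH(\cdot,w')\de\sigma(w')$, which vanishes at infinity, extended evenly across $\R$. This gives $\liminf_n(G[S]+N\log n)\ge\iint G_\HH\de\sigma\de\sigma+N\log r$. Letting $r\to0$, we obtain
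\begin{equation}\label{half}
\liminf_n\cG(S)\ge N\Lambda+G_\HH[w]+2(f-m)\sum_i\Im w_i .
\end{equation}
If two of the $w_i$ coincide, the limit is $+\infty$ and \eqref{cell} is trivial.

\step3 \emph{Passage to the disk.} Two integrations by parts on each half-line show that $|G_\HH(w,w')|\le C(b_0)Y^2/|\Re(w-w')|^2$ for points of height at most $2Y$. Let $P\coloneqq(1+\gamma)L$. Replacing $G_\HH$ by $\sum_{j\in\mathbb Z}G_\HH(w+jP,w')$ thus changes $G_\HH[w]$ by at most $C(b_0)N^2Y^2/(\gamma L)^2=o_Y(1)N$.

In the variable $z=e^{2\pi\ii w/P}$, the periodized kernel is the Robin Green function $g_K+1/K$ of $\D$, with $K=\e mP/2\pi$. Under this change of variable the diagonal values acquire the term $-\log(2\pi|z|/P)$. Therefore
\[
G_\HH[w]+2(f-m)\sum_i\Im w_i=E_K(z)+\frac{N^2}K+N\log\frac P{2\pi}+o_Y(1)N,
\]
where $q=(f-m)P/2\pi+\frac12$. Up to errors $o_Y(1)$, we have
\[
\frac{2\pi N}P=m,\qquad\frac KN=\e,\qquad\lambda=\frac{2f}m,\qquad\frac{N+q}K=\frac f{\e m},\qquad\frac{Py_0}{2\pi}=d_*(x).
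\]
In particular, if $Y$ is large, then $K\le N$, and $R_{J(x)}\ge N-\defect_\delta(z)$ for large $n$. Now \eqref{cell} follows from \eqref{half} and Lemma~\ref{robin}.

\step4 \emph{Summation.} We have $\frac1n\sum_J\cG(S_J)=\int_\bO\cG(S_{J(x)})/(n|J(x)|)$. For large $n$, the set of $x\in\cK$ with $\#S_{J(x)}<N(x)$ has $\mu$-measure at most $\gamma$. On the rest of $\cK$ we use \eqref{cell} and Fatou's lemma, and elsewhere we use $\cG\ge0$. Since $\int\log^2(f/m)\de\mu\le C\int f^+$, \eqref{loc} yields
\begin{equation}\label{final}
\begin{split}
\liminf_n\Big[\frac{\cW_n}n&-\theta\int_\cK\Big(1-\frac{R_{J(x)}\ell_*(x)}L\Big)^+\de\mu\Big]\ge\int e_*\de\mu\\
&-C\e\log^2\e-\omega(T)-\int_{\bO\setminus\cK}\Big(\Lambda+\frac1\e+|e_*|\Big)\de\mu-o_Y(1).
\end{split}
\end{equation}
The error in the second line can be made arbitrarily small by choosing $\e,T,\cK,Y$ in this order. This proves the first assertion.

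\step5 \emph{The case of equality.} Assume $\cW_n/n\to\int e_*\de\mu$. Choose the parameters so that the error in \eqref{final} is less than $\theta\delta^2$, $\mu(\cK)>1-\delta$, and $L\ge2\max_\cK\ell_*/\delta$. Call a cell $J$ \emph{full} if it contains a point $x\in\cK$ with $R_J\ge(1-\delta)L/\ell_*(x)$. By Chebyshev's inequality, for large $n$ the full cells cover a part of $\cK$ of $\mu$-measure at least $1-2\delta$. Choose a largest regular subset in each full cell. Since $n\mu(J\cap\cK)\le L/\ell_*(x)+o(1)$, these subsets contain at least $(1-4\delta)n$ points in total.

In a full cell, measure the $R_J-1$ gaps between consecutive chosen points $p_i$ in units of $\ell_*(x)/n$. Each gap is at least $1-3\delta$, their sum is at most $(1+2\delta)R_J$, and $R_J\ge1/\delta$. So their deviations from $1$ sum to at most $9\delta R_J$. Each point that was not chosen subdivides at most one gap. Hence all but $C\sqrt\delta\,n$ indices satisfy
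\[
|nd_i/\hat d(p_i)-1|+|n\ell_i/\hat\ell(p_i)-1|\le C\sqrt\delta ,
\]
with $C$ absolute. Recall that $\frac1n\sum_i\delta_{p_i}$ converges to $\mu$, and that $(\hat d,\hat\ell)=(d_*,\ell_*)$ on $\cK$. Letting $n\to\infty$ and then $\delta\to0$, we get \eqref{cryst} for compactly supported $\phi$. This suffices, since all the measures involved are probabilities.
\end{proof}

\begin{proposition}[Limsup inequality]\label{upper}
There is a sequence of configurations with $\cW_n/n\to\int e_*\de\mu$.
\end{proposition}
\begin{proof}
We place one dislocation above each arc $A_k$.

\step1 \emph{Construction.} Let $\vartheta\coloneqq d_*/(\ell_*|X\cdot\nu|)$ on $\{m>0\}$ and $\vartheta\coloneqq0$ elsewhere. Then $0\le\vartheta\le\frac14$. Let $Z_n\coloneqq e+\zeta_n^*$. Choose a point $\xi_k\in A_k$ at which $\zeta_n$ has nontangential limit $0$ and $\log Z_n$ is at most its average over $A_k$ with weight $m_n$. Put
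\[
t_k\coloneqq\int_{A_k}\vartheta,\qquad s_k\coloneqq\min\Big\{\frac{|A_k|}4,\frac1{nZ_n(\xi_k)}\Big\}.
\]
Call $k$ \emph{standard} if $s_k/(7\|X\|_\infty)\le t_k\le t_0/2$ and $n\zeta_n(\Psi(x_k,t_k))\le1$. In that case set $\tau_k\coloneqq t_k$ and $a_k\coloneqq\Psi(x_k,t_k)$. Otherwise set $\tau_k\coloneqq s_k$ and $a_k\coloneqq\Psi(\xi_k',s_k)$, where $\xi_k'$ is the midpoint of a subarc of $A_k$ of length $2s_k$ containing $\xi_k$. In the second case $\zeta_n(a_k)\le Cs_k\zeta_n^*(\xi_k)$. So $n\zeta_n(a_k)\le C$ in both cases.

The boxes $Q_k\coloneqq\Psi(A_k\times(0,\min\{|A_k|,t_0\}))$ are disjoint. For a small constant $c$, the radii $r_k\coloneqq c\tau_k$ satisfy $B_{2r_k}(a_k)\subset Q_k$. Let $h\coloneqq h^\sigma$ correspond to these radii and to $g=n\bar m_n$, and let $D_k\coloneqq\fint_{A_k}h-\fint_{\partial B_{r_k}(a_k)}h$. By \eqref{weak} and the case of equality in \eqref{smear},
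\begin{equation}\label{sumup}
\frac1{2\pi}\int_\Om|\nabla h|^2=\sum_kD_k,\qquad\cW_n=\sum_ke_k,\quad e_k\coloneqq D_k+\log(nr_k)+2n\zeta_n(a_k).
\end{equation}

\step2 \emph{Equi-integrability.} Put $v_k\coloneqq|\log(n|A_k|)|+\log Z_n(\xi_k)\ge1$. For a set $I$ of indices, with $A_I\coloneqq\bigcup_{k\in I}A_k$, we have
\[
\frac1n\sum_{k\in I}v_k\le\Big(|\bO|\frac{\#I}n\Big)^{1/2}+\int_{A_I}\bar m_n\log^+\bar m_n+\int_{A_I}m_n\log Z_n ,
\]
where we used $\log^+t\le\sqrt t$. Since $\int_{A_I}(m_n+\bar m_n)\le C\#I/n$, Lemma~\ref{nt} and \eqref{ei} show that the $v_k$ are equi-integrable for the uniform probabilities on $\{1,\dots,n\}$.

We have $|\log(nr_k)|+\log(|A_k|/r_k)\le Cv_k$. Join $B_{r_k}(a_k)$ to the whole of $Q_k$ by a chain of at most $Cv_k$ boxes in $Q_k$ with geometrically increasing sizes and bounded overlap. The trace and Poincar\'e inequalities along the chain give $|D_k|\le C\sqrt{v_k}\,\|\nabla h\|_{L^2(Q_k)}$. By \eqref{sumup} and the Cauchy--Schwarz inequality, $\int_\Om|\nabla h|^2\le Cn$. It follows in the same way that the $D_k$, and hence the $e_k$, are equi-integrable.

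Let $k(x)$ be the index of the arc containing $x$. Since $\cW_n/n=\frac1{2\pi}\int_\bO e_{k(x)}\bar m_n$, it remains to prove that $e_{k(x)}\to e_*(x)$ in $\mu$-measure.

\step3 \emph{Blow-up.} By Vitali's covering lemma, the set of $x\in\bO$ at which
\begin{equation}\label{growth}
\int_{\Om\cap B_{R/n}(x)}|\nabla h|^2\le MR\qquad\text{for all }R>0
\end{equation}
fails has length at most $C/M$. So it suffices to fix $M$ and a Lebesgue point $x$ of $\vartheta$ as in Lemma~\ref{reg}(i), and to prove $e_{k(x)}\to e_*(x)$ along every subsequence satisfying \eqref{growth}. We omit the argument $x$ from $m,f,d_*,\ell_*$.

For the arcs within distance $O(1/n)$ of $x$, Lemma~\ref{reg}(i) gives
\[
nt_k\to\frac{d_*}{|X\cdot\nu|}\ge\frac1{2f\|X\|_\infty},\qquad n\zeta_n(\Psi(x_k,t_k))\to(f-m)d_*\le\frac12 .
\]
It also gives $Z_n(\xi_k)\ge|\nabla\zeta_n(\Psi(\xi_k,1/n))|\to f-m$, whence $\limsup ns_k\le\pi/f$. So these indices are standard for large $n$. Along a subsequence, the blown-up configuration converges to a row $w_0+\ell_*\mathbb Z$ with $\Im w_0=d_*$, and $nr_k\to r>0$.

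The rescalings of $\Psi$ are uniformly bi-Lipschitz and converge locally uniformly to a linear map. We may therefore use weak compactness in $H^1_{\rm loc}$ and compactness of traces as on a fixed half-plane. By \eqref{growth}, up to constants and a subsequence, $h$ converges to a function $h_\infty$ with $\int_{\HH\cap B_R}|\nabla h_\infty|^2\le MR$. It solves \eqref{weak} in $\HH$ for the smeared row and the datum $m$, with compactly supported test functions. Another solution with linear growth of the energy is
\[
\log|z-z_0|+\log|1-z\bar z_0|+\sum_{j\in\mathbb Z}\log^+\frac r{|w-w_0-j\ell_*|},\qquad z\coloneqq e^{\ii mw},\quad z_0\coloneqq e^{\ii mw_0}.
\]
The difference extends by reflection to an entire harmonic function with energy $O(R)$ in $B_R$, so it is constant. The explicit solution has zero average over a period of $\R$. Hence $D_{k(x)}\to-\log\big(rm|z_0|(1-|z_0|^2)\big)$, where $|z_0|=e^{-md_*}$. Since $\coth(md_*)=2f/m$, we conclude that
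\[
e_{k(x)}\to2fd_*-\log(2\sinh md_*)-\log m=e_*(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{pos}]
Propositions~\ref{lower} and~\ref{upper} give $\inf\cW_n/n\to\int e_*\de\mu$, and \eqref{exp} follows from \eqref{reduce}. By \eqref{reduce} again, configurations with energy $\min\cE_n+o(n)$ satisfy $\cW_n/n\to\int e_*\de\mu$, so Proposition~\ref{lower} gives \eqref{cryst}. If $f_n\ge0$, then $\zeta_n=0$ and $m=f$, while $\beta(2)=\log(3\sqrt3/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ana}]
We compare every configuration with a conformal image of a regular polygon.

\step1 \emph{The reference configuration.} Let $\Phi\colon\D\to\Om$ be conformal, and put
\[
w\coloneqq\tfrac12H\circ\Phi,\qquad u\coloneqq2w+\log|\Phi'|,\qquad g\coloneqq ne^u+\partial_\nu w\ \text{ on }\T .
\]
The functions $w$ and $u$ are harmonic near $\overline\D$, and $e^u=(f\circ\Phi)|\Phi'|$ on $\T$. Let $V(x)\coloneqq\fint_\T\log|x-\xi|\,g(\xi)\,|\mathrm d\xi|$. Then $V(0)=0$ and, from inside, $2\partial_\nu V=n-g$. By conformal invariance, $\cE_n(\Phi(z))=W(z;ne^u)+\pi\sum_i\log|\Phi'(z_i)|$, with $W$ computed in $\D$. Applying \eqref{shift} twice, we get
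\begin{equation}\label{conf}
\frac1\pi\cE_n(\Phi(z))=E(z)+\sum_i(4V+u)(z_i)-2\fint_\T g\,(V+w)+\frac1{2\pi}\int_\D|\nabla w|^2 .
\end{equation}

For large $n$ we have $g>0$. Let $\psi$ be the orientation preserving diffeomorphism of $\T$ with $\psi(1)=1$ and $(g\circ\psi)|\psi'|=n$. It extends to a univalent map of a fixed annulus around $\T$, with bounds independent of $n$. Let $y_0$ and $\varphi$ be as in Lemma~\ref{polygon}, with $N=n$ and $q=0$. Put
\[
r\coloneqq e^{-y_0},\qquad t\coloneqq r^n\to1/\sqrt3,\qquad\xi_j\coloneqq re^{2\pi\ii j/n},\qquad b_j\coloneqq\psi(\xi_j),
\]
and let $P,P^*$ be as in Lemma~\ref{det}. If $\phi$ is bounded and is the real part of a holomorphic function in a fixed annulus around $\T$, its Laurent expansion gives
\begin{equation}\label{trap}
\sum_j\phi(\xi_j)=n\fint_\T\phi+O(e^{-cn}).
\end{equation}
Let $\mathcal A\coloneqq\{1-\delta<|\xi|<1\}$, with $\delta$ small and fixed. We apply \eqref{trap} to $\log|(\psi(\xi)-\psi(\cdot))/(\xi-\cdot)|$, and to the same function with $1/\bar\xi$ in place of $\xi$. For $x=\psi(\xi)$ with $\xi\in\mathcal A$, this gives, up to factors $1+O(e^{-cn})$,
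\begin{equation}\label{PP}
|P(x)|=|\xi^n-t|\,e^{V(x)},\qquad|P^*(x)|=|1-t\xi^n|\,e^{V(x)} .
\end{equation}
For $x\in\D\setminus\psi(\mathcal A)$ the same formulas hold with $\xi^n$ replaced by $0$. To see this, apply \eqref{trap} to $\log|(x-\psi(\cdot))/\cdot|$ and to $\log|1-\bar x\psi(\cdot)|$.

Since $E(b)=-\sum_j\log|P'(b_j)P^*(b_j)|$, formulas \eqref{conf}--\eqref{PP} yield
\[
\cE_n(\Phi(b))=\pi n\big(\beta(2-\tfrac1n)-\log n\big)-\frac12\int_\T g\log\frac g{n|\Phi'|}+\frac12\int_\D|\nabla w|^2+O(e^{-cn}).
\]
The integral over $\T$ equals $n\int_\bO f\log f+2\int_\D|\nabla w|^2+O(1/n)$, and $\beta'(2)=\frac12\log3$. Hence $\cE_n(\Phi(b))$ has the expansion in the statement.

\step2 \emph{The lower bound.} Put $U\coloneqq(|P^*|^2-|P|^2)e^{-4V-u}$, and define $\mathbf e(x)\in\mathbb C^n$ by
\[
\mathbf e_j(x)\coloneqq\frac{P(x)}{P'(b_j)(x-b_j)}\sqrt{\frac{U(x)}{U(b_j)}} .
\]
Let $\Gamma$ be the Gram matrix of $\mathbf e(z_1),\dots,\mathbf e(z_n)$. By \eqref{conf} and Lemma~\ref{det},
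\begin{equation}\label{fejer}
\exp\frac{\cE_n(\Phi(b))-\cE_n(\Phi(z))}\pi\le\frac{D(z)\prod_iU(z_i)}{D(b)\prod_jU(b_j)}=\det\Gamma\le\prod_i|\mathbf e(z_i)|^2 .
\end{equation}
Set $s(x)\coloneqq||\xi|-r|$ if $x=\psi(\xi)$ with $\xi\in\mathcal A$, and $s(x)\coloneqq1$ elsewhere in $\D$. We claim that
\begin{equation}\label{point}
|\mathbf e(x)|^2\le1-c\min\{1,n^2s(x)^2\}+Cn^{-2}\log n .
\end{equation}
Outside $\psi(\mathcal A)$ this is clear, since there $|\mathbf e_j|\le C/n$. For $x=\psi(\xi)$ with $\xi\in\mathcal A$, \eqref{PP} gives
\begin{equation}\label{ej}
\mathbf e_j(x)=\Big(\frac{1-|\xi|^{2n}}{1-t^2}\Big)^{1/2}L_j(\xi)\,\kappa(\xi,\xi_j)\,e^{(v(\xi_j)-v(\xi))/2}+O(e^{-cn}),
\end{equation}
up to unimodular factors depending only on $x$ or only on $j$. Here $v\coloneqq u\circ\psi+\log|\psi'|$ and
\[
L_j(\xi)\coloneqq\frac{\xi^n-t}{n\xi_j^{n-1}(\xi-\xi_j)},\qquad\kappa(\xi,\eta)\coloneqq\frac{\sqrt{\psi'(\xi)}\sqrt{\psi'(\eta)}\,(\xi-\eta)}{\psi(\xi)-\psi(\eta)} .
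\]
The Lagrange polynomials $L_j$ satisfy, in $\D$,
\begin{equation}\label{lag}
|L_j(\xi)|\le\frac C{1+n|\xi-\xi_j|},\qquad\sum_jL_j(\xi)\overline{L_j(\eta)}=\frac1n\sum_{k=0}^{n-1}\Big(\frac{\xi\bar\eta}{r^2}\Big)^k .
\end{equation}

By the choice of $g$, we have $\|v\|_{C^1(\T)}\le C/n$. Since $v$ is bounded in $C^2(\mathcal A)$ and $1-r\le C/n$, it follows that $|v(\xi_j)-v(\xi)|\le C(s+|\xi-\xi_j|/n)$.

The function $\kappa$ is holomorphic, symmetric, and equal to $1$ on the diagonal. So $Q\coloneqq(|\kappa|^2-1)/|\xi-\eta|^2$ is bounded and $|\nabla Q|\le C/|\xi-\eta|$. Write $\psi(e^{\ii\alpha})=e^{\ii\chi(\alpha)}$. Then $Q(e^{\ii\alpha},e^{\ii\alpha'})$ is the derivative in $\alpha'$ of the smooth periodic function
\[
\frac12\Big(\chi'(\alpha)\cot\frac{\chi(\alpha)-\chi(\alpha')}2-\cot\frac{\alpha-\alpha'}2\Big).
\]
Its mean therefore vanishes, and its sum over $n$ equally spaced values of $\alpha'$ is $O(1)$. Projecting $\xi$ and the $\xi_j$ radially onto $\T$, we infer that
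\[
\Big|\sum_jQ(\xi,\xi_j)\Big|\le C+C\sum_j\min\Big\{1,\frac{s+1/n}{|\xi-\xi_j|}\Big\}\le C(1+ns)\log n .
\]
The quantity $|L_j(\xi)|^2|\xi-\xi_j|^2$ is independent of $j$ and is $O(n^{-2})$. So \eqref{ej} and \eqref{lag} give, with $|\xi|=e^{-y}$,
\[
|\mathbf e(x)|^2\le e^{\varphi(y_0)-\varphi(y)}(1+Cs)+C(1+ns)n^{-2}\log n .
\]
If $\delta$ is small enough, \eqref{point} follows from \eqref{phi}. By \eqref{fejer} and \eqref{point}, $\min\cE_n\ge\cE_n(\Phi(b))-C\log n/n$, which proves the expansion.

\step3 \emph{Minimizers.} Let $\Phi(z)$ be a minimizer. Then $\det\Gamma\ge1$ by \eqref{fejer}. By \eqref{point}, we have $z_i=\psi(\eta_i)$ with $\max_in||\eta_i|-r|\to0$, and $\operatorname{tr}\Gamma\le n+o(1)$. The eigenvalues $\lambda_i$ of $\Gamma$ thus satisfy $\sum_i(\lambda_i-1-\log\lambda_i)\to0$. Hence $\|\Gamma-I\|\to0$ in the operator norm.

Let $\xi,\eta$ have modulus $r+o(1/n)$. By \eqref{ej} and \eqref{lag},
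\[
|\langle\mathbf e(\psi(\xi)),\mathbf e(\psi(\eta))\rangle|=(1+o(1))\Big|\frac1n\sum_{k=0}^{n-1}\Big(\frac{\xi\bar\eta}{r^2}\Big)^k\Big|+O\Big(\frac{\log n}n\Big).
\]
With $\alpha\coloneqq\frac n2\arg(\xi/\eta)$, the first term on the right is $|\sin\alpha/\alpha|+o(1)$ for bounded $\alpha$, and it is always $O(1/|\alpha|)$. Fix $R$ and an index $i$. Since $\Gamma-I\to0$, the points $\eta_k$ within distance $R/n$ of $\eta_i$ are $o(1/n)$-close to distinct vertices of the polygon $\{\eta_ie^{2\pi\ii j/n}\}_j$. This holds uniformly in $i$. In particular, all the $\eta_k$ are $c/n$-separated.

Suppose that, along a subsequence, a vertex $\xi\coloneqq\eta_ie^{2\pi\ii/n}$ stays at distance at least $c/n$ from all the $\eta_k$. Then
\[
\sum_k|\langle\mathbf e(\psi(\xi)),\mathbf e(z_k)\rangle|^2\le C/R+o(1)\qquad\text{for every }R.
\]
But this sum tends to $1$, because $|\mathbf e(\psi(\xi))|\to1$ and the $\mathbf e(z_k)$ are $n$ vectors of $\mathbb C^n$ with Gram matrix tending to the identity. So consecutive points $\eta_k$ differ by the factor $e^{2\pi\ii/n}+o(1/n)$, uniformly. Finally, $\Phi\circ\psi$ is conformal near $\T$, and on $\T$ its derivative has modulus $1/(f\circ\Phi\circ\psi)+O(1/n)$. Since $n(1-r)\to\frac12\log3$, the assertion on $d_i$ and $\ell_i$ follows.
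\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\mathcal X$ be the complete metric space of nonnegative $f\in L\log^\alpha L(\T)$ with $\int f=2\pi$. Bounded functions are dense in $\mathcal X$. The embedding of $\mathcal X$ in $H^{-1/2}$ is dual to Trudinger's embedding of $H^{1/2}$ in $\exp L^2$. Put $\gamma_n(f)\coloneqq\min W(\cdot\,;nf)/n+\pi\log n$.

Each $\gamma_n$ is continuous on $\mathcal X$. This follows from \eqref{shift}, since $E(z)\ge-\sum_i\log(1-|z_i|^2)-C(n)$ and harmonic functions satisfy $|w(x)-w(0)|^2\le C|\log(1-|x|^2)|\int_\D|\nabla w|^2$. By Baire's theorem, it suffices to show that, for every $k$, the open sets $\bigcup_{n\ge k}\{\gamma_n<-k\}$ and $\bigcup_{n\ge k}\{\gamma_n>k\}$ are dense.

Let $f_0\in\mathcal X$ be bounded. For large $T$, let $b$ equal $e^T$ on an arc of length $2\pi e^{-T}$ and $0$ elsewhere. Put $\e\coloneqq T^{-(1+\alpha)/2}$ and, for an integer $P\ge1$,
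\[
f(x)\coloneqq(1-\e)f_0(x)+\e\,b(x^P).
\]
As $T\to\infty$, we have $f\to f_0$ in $\mathcal X$ uniformly in $P$, while $\int f\log f\ge c\e T-C\to\infty$. Corollary~\ref{pos}, applied with $P=1$, shows that the first set is dense.

For the second set, fix $T$, take $n$ large, and let $P\coloneqq\lceil4\e n/c_0\rceil$. Put $\bar f\coloneqq(1-\e)f_0+\e$. By Lemma~\ref{compare},
\[
W(a;n\bar f)+\pi n\log n\ge\pi c_0\sum_i\log^+\frac1{nd_i}-Cn,
\]
where $C$ depends only on $\sup f_0$. Moreover $n(f-\bar f)=\partial_\nu w$, with
\[
w(x)\coloneqq-\frac{2\e n}P\fint_\T\log|1-x^P\bar\xi|\,b(\xi)\,|\mathrm d\xi| .
\]
This function satisfies $-C\le w\le\frac{c_0}2\log^+\frac1{nd}+C\log\frac1\e$. The Fourier coefficients of $b$ of order at most $ce^T$ have modulus at least $\frac12$, so $\int_\D|\nabla w|^2\ge c\e Tn$. By \eqref{shift}, $\gamma_n(f)\ge c\e T-C\log(1/\e)$. This tends to $+\infty$ with $T$, so the second set is dense as well.
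\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH} {\sc F.~Bethuel, H.~Brezis, and F.~H\'elein}: Ginzburg--Landau vortices. Birkh\"auser, Boston, 1994.

\bibitem{BS} {\sc H.~Brezis and W.~A.~Strauss}: \emph{Semi-linear second-order elliptic equations in $L^1$}. J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CG} {\sc P.~Cermelli and M.~E.~Gurtin}: \emph{The motion of screw dislocations in crystalline materials undergoing antiplane shear: glide, cross-slip, fine cross-slip}. Arch. Ration. Mech. Anal. \textbf{148} (1999), 3--52.

\bibitem{CLY} {\sc J.~G.~Conlon, E.~H.~Lieb, and H.-T.~Yau}: \emph{The $N^{7/5}$ law for charged bosons}. Comm. Math. Phys. \textbf{116} (1988), 417--448.

\bibitem{Fe} {\sc L.~Fej\'er}: \emph{Bestimmung derjenigen Abszissen eines Intervalles, f\"ur welche die Quadratsumme der Grundfunktionen der Lagrangeschen Interpolation im Intervalle ein m\"oglichst kleines Maximum besitzt}. Ann. Scuola Norm. Sup. Pisa (2) \textbf{1} (1932), 263--276.

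\bibitem{HM} {\sc Y.~Han and A.~Majumdar}: \emph{Using the renormalized energy from Ginzburg--Landau theory to compute solution landscapes in the reduced Landau--de Gennes theory}. arXiv:2610.16083.

\bibitem{HMT} {\sc S.~Hofmann, M.~Mitrea, and M.~Taylor}: \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}. J. Geom. Anal. \textbf{17} (2007), 593--647.

\bibitem{JK} {\sc D.~S.~Jerison and C.~E.~Kenig}: \emph{Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains}. Math. Scand. \textbf{50} (1982), 221--247.

\bibitem{LS} {\sc H.~Lewy and G.~Stampacchia}: \emph{On the regularity of the solution of a variational inequality}. Comm. Pure Appl. Math. \textbf{22} (1969), 153--188.

\bibitem{LMSZ1} {\sc I.~Lucardesi, M.~Morandotti, R.~Scala, and D.~Zucco}: \emph{Confinement of dislocations inside a crystal with a prescribed external strain}. arXiv:1610.06852.

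\bibitem{LMSZ} {\sc I.~Lucardesi, M.~Morandotti, R.~Scala, and D.~Zucco}: \emph{Upscaling of screw dislocations with increasing tangential strain}. arXiv:1808.08898.

\bibitem{PS} {\sc M.~Petrache and S.~Serfaty}: \emph{Next order asymptotics and renormalized energy for Riesz interactions}. J. Inst. Math. Jussieu \textbf{16} (2017), 501--569.

\bibitem{Po} {\sc Ch.~Pommerenke}: Boundary behaviour of conformal maps. Springer, Berlin, 1992.

\bibitem{RS} {\sc S.~Rota Nodari and S.~Serfaty}: \emph{Renormalized energy equidistribution and local charge balance in 2D Coulomb systems}. Int. Math. Res. Not. (2015), no.~11, 3035--3093.

\bibitem{SaSe} {\sc E.~Sandier and S.~Serfaty}: \emph{1D log gases and the renormalized energy: crystallization at vanishing temperature}. Probab. Theory Related Fields \textbf{162} (2015), 795--846.

\bibitem{SaSo} {\sc E.~Sandier and M.~Soret}: \emph{$\mathbb S^1$-valued harmonic maps with high topological degree: asymptotic behavior of the singular set}. Potential Anal. \textbf{13} (2000), 169--184.

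\bibitem{Zy} {\sc A.~Zygmund}: Trigonometric series, Vol.~I. Second edition, Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
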